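\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MThm}{Theorem}

\begin{document}

\title[Hilbert and Mumford stability]{A direct proof that Hilbert and Mumford stability agree for vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmitt's theorem that a vector bundle of large degree on a smooth curve is Hilbert (semi/poly)stable exactly when it is Mumford (semi/poly)stable. The proof involves no degeneration of the curve and yields explicit bounds.
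\end{abstract}

\maketitle

\section*{Introduction}

Let $d$, $g$, and $r$ be positive integers, and put
\[
\mu:=d/r,\qquad \nu:=\mu+1-g,\qquad p:=r\nu,\qquad P(m):=md+1-g.
\]
Take a complex vector space $W$ of dimension $p$ and a smooth projective curve $C$ of genus $g$ in the Grassmannian $\mathfrak G$ of $r$-dimensional quotients of $W$. The universal quotient restricts to a bundle $E$ on $C$. Suppose it has degree $d$, and write $L:=\det E$. Taking determinants and multiplying gives maps
\[
\psi^m\colon S^m{\textstyle\bigwedge^r}W\lra H^0(L^m).
\]
When $\psi^m$ is onto and $h^0(L^m)=P(m)$, its $P(m)$-th exterior power is a non-zero linear form $\phi^m$ on $\bigwedge^{P(m)}(S^m\bigwedge^rW)$, well defined up to a scalar. The curve is \emph{$m$-Hilbert (semi/poly)stable} if these two conditions hold and $[\phi^m]$ is (semi/poly)stable under $\SL(W)$.

Gieseker and Morrison \cite{GM} introduced this notion and compared it with Mumford's slope stability in rank two. Schmitt \cite{S1} proved that the two notions agree in every rank, and later constructed the corresponding compactification of the universal moduli space of bundles \cite{S2}. The purpose of this note is to give a simpler proof of his theorem, in the following effective form.

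\begin{MThm}
Let $d\ge d_0:=(4g+3)r$ and $m\ge m_0:=9d^3$. Let $C\hookrightarrow\mathfrak G$ be a smooth curve of genus $g$ such that $\deg E=d$ and $W\to H^0(E)$ is an isomorphism. Then $C$ is $m$-Hilbert (semi/poly)stable if and only if the bundle $E$ is (semi/poly)stable.
\end{MThm}

The difficulty is to get from the bundle to the Hilbert point. Schmitt's proof, the only one in arbitrary rank that we know of, varies the linearization on a compactified quot scheme. At each critical value it resolves a degeneration of $C$ by blowing up, and excludes the resulting trees of rational curves by a weight estimate adapted from Teixidor \cite{T}. It also uses Butler's theorem \cite{Bu}.

We work on the fixed curve $C$ with one filtration of $W$ at a time. Passing from $H^0(E(-D))$ to $H^0(E(-D-x))$ removes $r$ sections, whose determinant generates $L(-rD)$ at $x$. Choose the point $x$ for which the removed weight is \emph{largest}. Then $L(-rD)$ is generated \emph{everywhere} by determinants of at most that weight. Repeating this choice produces a chain of subsheaves of $L$ whose weights have a controlled sum, and from then on the rank plays no role.

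This choice of points is the step we have not found in the literature. The tools around it are classical. Lemma~\ref{Gies} is the computation behind Gieseker's construction of moduli of bundles \cite{G1}. Estimating a Hilbert weight by products of subsheaves and the area under a convex polygon is the method of Mumford \cite{Mu} and Gieseker \cite{G2} for line bundles; see also \cite[\S2]{Mo}. The easy implication is proved essentially as in \cite{S1}. Beyond standard facts about bundles on curves, we quote only the Hilbert--Mumford criterion and Castelnuovo's regularity bound.

\section{Preliminaries}

Throughout, $d\ge(4g+3)r$, and $C$ is a smooth projective curve of genus $g\ge1$.

\subsection{Review of some facts about sections on curves}

\begin{Lem}\label{Sect}
Let $E$ be a semistable bundle with $\mu(E)>2g-1$. Then $H^1(E)=0$, $E$ is globally generated, and every subbundle $F$ satisfies
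\[
h^0(F)\le(\mu(E)+1-g)\rk F,
\]
with equality only if $F=0$ or $\mu(F)=\mu(E)$.
\end{Lem}

\begin{proof}
By Serre duality, a semistable bundle of slope $>2g-2$ has no $H^1$. Applied to $E$ and to all $E(-x)$, this gives the first two claims. A semistable bundle $Q$ of slope $\le 2g-2$ can be twisted by an effective divisor so that its slope lies in $(2g-2,2g-1]$. Hence every semistable $Q$ satisfies $h^0(Q)/\rk Q\le\max\{g,\mu(Q)+1-g\}$. Apply this to the Harder--Narasimhan factors of $F$, whose slopes are at most $\mu(E)$, and note that $g<\mu(E)+1-g$.
\end{proof}

The next lemma is the base point free pencil trick.

\begin{Lem}\label{Pencil}
Let $A$ and $M$ be line bundles with $\deg M-\deg A>2g-2$. If $V\subset H^0(A)$ generates $A$, then $V\cdot H^0(M)=H^0(A\otimes M)$.
\end{Lem}

\begin{proof}
Two general elements of $V$ have no common zero. They give an exact sequence $0\to A^{-1}\otimes M\to M^{\oplus2}\to A\otimes M\to0$, and $H^1(A^{-1}\otimes M)=0$.
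\end{proof}

The ideal sheaf of a non-degenerate integral curve of degree $d$ in $\PP_\ell$ is $(d+2-\ell)$-regular \cite[Thm.~1.1]{GLP}. We use the following consequence.

\begin{Thm}[Castelnuovo, Gruson--Lazarsfeld--Peskine]\label{Cast}
Let $L$ be a line bundle of degree $d$ on $C$, and $U\subset H^0(L)$ a very ample subspace. For $m\ge d$, the map $S^mU\to H^0(L^m)$ is onto, and its kernel cuts out $C$ in $\PP(U)$.
\end{Thm}

In particular, in the situation of the Theorem, $\phi^m$ is defined. It determines $\ker\psi^m$, and therefore the curve $C\subset\mathfrak G$.

\subsection{Weights and semistable points}\label{Weights}

Let $E$ be a globally generated bundle of rank $r$ and degree $d$ such that $W=H^0(E)$ has dimension $p$. Let $\la$ be a one parameter subgroup of $\SL(W)$, possibly trivial. Denote by $W_t$ the sum of its eigenspaces of weight $\le t$. For $0\ne s\in W$ and a subspace $V\subset W$, set
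\[
w(s):=\min\{\,t\mid s\in W_t\,\},\qquad
w(V):=\sum_{t\in\mathbb Z}t\cdot\dim\frac{V\cap W_t}{V\cap W_{t-1}} .
\]
Thus $w(W)=0$. For $V'\subset V$, the graded space of $V'$ sits inside that of $V$. Lifting a homogeneous basis of a complement, we obtain a basis of $V/V'$ represented by vectors $s_i\in V$ with
\begin{equation}\label{ext}
\textstyle\sum_i w(s_i)=w(V)-w(V').
\end{equation}

An eigenbasis of $W$ gives bases of $\bigwedge^rW$ and $S^m\bigwedge^rW$, whose members we call \emph{monomials}. Define
\[
\gamma:=\min\bigl\{\,\textstyle\sum_{i=1}^r w(s_i)\ \big|\ s_i\in W,\ s_1\wedge\dots\wedge s_r\neq0\text{ in }H^0(L)\,\bigr\}.
\]
By multilinearity, $\gamma$ is the least weight of a monomial which is not killed by $\psi^1$. If $\psi^m$ is onto, let $w_m$ be the least total weight of $P(m)$ monomials which map to a basis of $H^0(L^m)$. Each of these monomials has weight at least $m\gamma$, so
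\begin{equation}\label{easy}
w_m\ge mP(m)\,\gamma .
\end{equation}

The lowest power of $z$ occurring in $\phi^m\circ\la(z)$ is $z^{w_m}$. The Hilbert--Mumford criterion \cite[Thm.~2.1]{GIT} therefore says that $[\phi^m]$ is semistable if and only if $w_m\le0$ for all $\la$, and stable if and only if $w_m<0$ for all non-trivial $\la$. Polystability means that the orbit of the vector $\phi^m$ is closed. By the version of the criterion in \cite[Thm.~1.4]{K}, this holds if and only if $\lim_{z\to0}\phi^m\circ\la(z)$ lies in that orbit whenever it exists.

\subsection{A lemma about convex polygons}

Put $n:=\lceil\mu\rceil-2g$ and $b:=\mu-n$. Then $n\ge2$ and $2g-1<b\le2g$.

\begin{Lem}\label{Poly}
Let $\omega_0,\dots,\omega_{n-1}\ge0$. Let $f\colon[0,\mu]\to\mathbb R$ be the function whose graph is the lower boundary of the convex hull of the points $(k,\omega_k)$ and $(\mu,0)$. Then $I:=\int_0^\mu f$ satisfies
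\[
\frac I\mu\le\frac{\omega_0+\dots+\omega_{n-1}}{\nu+1/7}.
\]
\end{Lem}

\begin{proof}
The function $f$ is affine between consecutive integers, and $f(a)=c(\mu-a)$ on $[n-1,\mu]$ for some $c\ge0$. Adding up trapezoids, we find
\[
\sum_{k<n}\omega_k\ge\sum_{k<n}f(k)=I+\frac{f(0)}2-\frac{b(b+1)c}{2}.
\]
By convexity, $c(\mu-a)\le f(a)\le f(0)(1-a/\mu)$ on $[0,\mu]$. Integration gives $c/2\le I/\mu^2$ and $f(0)/2\ge I/\mu$. Hence
\[
\sum_{k<n}\omega_k\ge\frac I\mu\Bigl(\mu+1-\frac{b(b+1)}\mu\Bigr).
\]
Finally, $b(b+1)/\mu\le g(4g+2)/(4g+3)\le g-1/7$.
\end{proof}

\section{Proof of the Theorem}

\subsection{Review of Gieseker's inequality}\label{Rev}

Let $E$ be semistable of rank $r$ and degree $d$, let $W=H^0(E)$, and fix $\la$. For an effective divisor $D$ of degree at most $n$, the bundle $E(-D)$ is semistable of slope $>2g-1$. So $H^0(E(-D))\subset W$ has dimension $r(\nu-\deg D)$. We define
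\[
e(D):=w\bigl(H^0(E(-D))\bigr)-(\nu-\deg D)\,\gamma,\qquad \Delta:=e(0)=-\nu\gamma .
\]

\begin{Lem}\label{Gies}
One has $e(D)\ge0$, and in particular $\Delta\ge0$. If $\Delta=0$, then every non-zero $W_t$ equals $H^0(F_t)$ for a subbundle $F_t\subset E$ of slope $\mu$.
\end{Lem}

\begin{proof}
Write $V:=H^0(E(-D))$ and $\nu':=\nu-\deg D$. Let $F_t\subset E(-D)$ be the subbundle generically generated by $V\cap W_t$, and $r_t$ its rank. Proceeding by increasing $t$, choose $s_1,\dots,s_r\in V$ such that, for every $t$, the first $r_t$ of them lie in $W_t$ and form a basis of the generic fibre of $F_t$. For $T\gg0$, summation by parts gives
\[
w(V)=Tr\nu'-\sum_{t<T}\dim(V\cap W_t),\qquad \sum_iw(s_i)=Tr-\sum_{t<T}r_t .
\]
Since $\sum_i w(s_i)\ge\gamma$, it follows that
\[
e(D)\ge\sum_t\bigl(\nu'r_t-\dim(V\cap W_t)\bigr).
\]
By Lemma~\ref{Sect}, $\dim(V\cap W_t)\le h^0(F_t)\le\nu'r_t$, so no summand is negative. If $D=0$ and $\Delta=0$, equality holds throughout, and Lemma~\ref{Sect} gives the last claim.
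\end{proof}

\subsection{Proof of the theorem}

Everything will follow from a converse to \eqref{easy}, which we prove in Section~\ref{Last}.

\begin{Prop}\label{Key}
Let $E$ be semistable of rank $r$ and degree $d$, and $W=H^0(E)$. Then $E$ defines an embedding $C\hookrightarrow\mathfrak G$, and for all $m\ge9d^3$ and all $\la$,
\[
\frac{w_m}{mP(m)}\le-\frac{\Delta}{72d^2}.
\]
\end{Prop}

Let $C$, $E$, and $m$ be as in the Theorem, and write $\phi:=\phi^m$.

\smallskip
\emph{Semistability and stability.}
If $E$ is semistable, Lemma~\ref{Gies} and Proposition~\ref{Key} give $w_m\le0$ for every $\la$. If $E$ is stable and $\la$ is non-trivial, some $W_t$ differs from $0$ and $W$. Then $\Delta>0$ by Lemma~\ref{Gies}, and so $w_m<0$.

Conversely, let $0\neq F\subsetneq E$ be a subbundle with $\mu(F)\ge\mu$, and put $h:=h^0(F)$. Riemann--Roch gives $h>0$, and $h<p$ because $W$ generates $E$. Let $\la$ have weight $h-p$ on $H^0(F)$ and weight $h$ on a complement. A non-zero determinant has at most $\rk F$ factors from $H^0(F)$, so
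\[
\gamma\ge rh-p\rk F\ge r\rk F\,(\mu(F)-\mu).
\]
By \eqref{easy}, $[\phi]$ is not stable, and it is not semistable if $\mu(F)>\mu$.

\smallskip
\emph{Polystability.}
Suppose that $E$ is polystable and that $\lim_{z\to0}\phi\circ\la(z)$ exists. Then $w_m\ge0$, so $\Delta=0$. The filtration $(F_t)$ of Lemma~\ref{Gies} splits, say $E=\bigoplus E_t$ with $F_t=\bigoplus_{t'\le t}E_{t'}$. Let $\la'(z)$ be the automorphism of $E$ which is $z^t$ on $E_t$. We have $\nu\sum t\rk E_t=\sum t\,h^0(E_t)=w(W)=0$. Hence $\la'(z)$ lies in $\SL(W)$ and acts trivially on $L$, so it fixes $\phi$. As $\la$ and $\la'$ define the same filtration $(W_t)$, the product $\la'(z)^{-1}\la(z)$ is polynomial in $z$. It thus tends to some $u\in\SL(W)$, and
\[
\phi\circ\la(z)=\phi\circ\bigl(\la'(z)^{-1}\la(z)\bigr)\lra\phi\circ u .
\]
So the orbit of $\phi$ is closed.

Now suppose that the orbit is closed. Then $E$ is semistable by the first part. Let $Q_1,\dots,Q_l$ be the successive factors of a Jordan--H\"older filtration of $E$, and $E':=\bigoplus Q_j$. Since $H^1(Q_j)=0$, a splitting of the induced filtration of $W$ identifies $W$ with $\bigoplus H^0(Q_j)=H^0(E')$. Moreover, $\det E'=L$. Let $\la$ act on $H^0(Q_j)$ with weight $t_j$, where $t_1<\dots<t_l$ and $\sum t_j\rk Q_j=0$.

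A monomial not killed by $\psi^1$ has at most $\sum_{i\le j}\rk Q_i$ factors from $\bigoplus_{i\le j}H^0(Q_i)$, for each $j$. So its weight is $\ge0$, with equality just when it has $\rk Q_j$ factors from each $H^0(Q_j)$. For monomials of this last type, the determinant in $E$ is block triangular and equals the determinant in $E'$. All other monomials have determinant zero in $E'$. Therefore $\psi^1\circ\la(z)$ tends to the corresponding map for $E'$. As $\phi$ depends polynomially on $\psi^1$, the form $\phi\circ\la(z)$ tends to the form $\phi'$ of the embedding $C\hookrightarrow\mathfrak G$ which $E'$ defines by Proposition~\ref{Key}.

Thus $\phi'$ lies in the orbit of $\phi$. By Theorem~\ref{Cast}, the two embedded curves are translates under $\SL(W)$. Hence $E$ is the pullback of $E'$ under an automorphism of $C$, and so it is polystable.\qed

\subsection{Proof of Proposition~\ref{Key}}\label{Last}

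We keep the notation of Section~\ref{Rev}. Let $U_t\subset H^0(L)$ be spanned by the determinants $s_1\wedge\dots\wedge s_r$ with $\sum w(s_i)\le\gamma+t$. Note that $U_0\ne0$.

Let $D$ be effective of degree $<n$, and $x\in C$. By dimension, the quotient $H^0(E(-D))/H^0(E(-D-x))$ is the fibre of $E(-D)$ at $x$. So \eqref{ext} yields:
\begin{equation}\label{frame}
\parbox{0.8\textwidth}{there are $r$ sections of $E(-D)$ which form a basis of its fibre at $x$ and have total weight $\gamma+e(D)-e(D+x)$.}
\end{equation}
This weight is at least $\gamma$, so $e(D+x)\le e(D)$. With Lemma~\ref{Gies}, we see that $e$ takes its values in the finite set $[0,\Delta]\cap\frac1r\mathbb Z$. In particular, the weight in \eqref{frame} is at most $\gamma+\Delta$.

\smallskip
\emph{Step 1: The choice of points.}
Set $D_0:=0$. For $0\le k<n$, choose $x$ so that $e(D_k+x)$ is minimal, and put
\[
D_{k+1}:=D_k+x,\qquad\omega_k:=e(D_k)-e(D_{k+1})\ge0 .
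\]
Apply \eqref{frame} to $D_k$ and an arbitrary point of $C$. By minimality, the determinant of the $r$ sections lies in $U_{\omega_k}$. Consequently,
\begin{equation}\label{gen}
L(-rD_k)=\det E(-D_k)\text{ is generated by a subspace of }U_{\omega_k}.
\end{equation}
Furthermore, $\sum\omega_k=\Delta-e(D_n)\le\Delta$.

Form the polygon $f$ of Lemma~\ref{Poly} with these $\omega_k$. Then
\begin{equation}\label{area}
\frac I\mu\le\frac\Delta{\nu+1/7}.
\end{equation}
For each vertex $(a,h)$ of the polygon, there is an invertible subsheaf $A\subset L$ of degree $d-ra$ which is generated by a subspace of $U_h$. For $(k,\omega_k)$, this is \eqref{gen}. For $(\mu,0)$, take the subsheaf generated by one non-zero element of $U_0$.

\smallskip
\emph{Step 2: The system $U_\Delta$ is very ample.}
Let $x,y\in C$. Apply \eqref{frame} to get sections $s_1,\dots,s_r$ of $E$ forming a basis at $x$, and sections $s'_1,\dots,s'_r$ of $E(-x)$ forming a basis of its fibre at $y$. Both determinants lie in $U_\Delta$. The first does not vanish at $x$. If $y\ne x$, the second vanishes at $x$ but not at $y$.

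If $y=x$, write $s'_j=\zeta\sum_ic_{ij}s_i$ near $x$, with $\zeta$ a local parameter. The matrix $(c_{ij}(x))$ is invertible, so after renumbering the $s'_j$ we have $c_{ii}(x)\ne0$ for all $i$. Each of the $r$ determinants
\[
s_1\wedge\dots\wedge s_{i-1}\wedge s'_i\wedge s_{i+1}\wedge\dots\wedge s_r
\]
then has a simple zero at $x$. The mean of their total weights is
\[
\frac{r-1}r\sum_i w(s_i)+\frac1r\sum_i w(s'_i)\le\gamma+\Delta,
\]
so one of them lies in $U_\Delta$. Thus $U_\Delta$ separates points and tangent vectors.

It follows that $E$ embeds $C$ in $\mathfrak G$. By Theorem~\ref{Cast}, $\psi^m$ is onto, and $H^0(L^d)$ is spanned by products of $d$ elements of $U_\Delta$.

\smallskip
\emph{Step 3: The count.}
Let $R_t\subset H^0(L^m)$ be spanned by the images of the monomials of weight $\le m\gamma+t$. Choose monomials giving a basis adapted to this filtration, and write their weights as $m\gamma+\tau_j$ with $\tau_0\ge\dots\ge\tau_{P(m)-1}$. Then $\tau_j\le t$ whenever $R_t$ has codimension at most $j$.

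Put $N:=m-d$. Let $(a,h)$ and $(a',h')$ be consecutive vertices of the polygon, $a<a'$, with subsheaves $A$ and $A'$. For $0\le i\le N$, the subsheaf
\[
M_i:=L^d\otimes A^{N-i}\otimes (A')^{i}\subset L^m
\]
has colength $j_i:=rNa+ir(a'-a)$. The degrees of $A$ and $A'$ lie in $[0,d]$, and $d^2-d>2g-2$. So we may start from $H^0(L^d)$ and apply Lemma~\ref{Pencil} $N$ times. Together with Step~2, this gives $H^0(M_i)\subset R_{d\Delta+(N-i)h+ih'}$, whence
\begin{equation}\label{tau}
\tau_j\le d\Delta+(N-i)h+ih'\qquad\text{for all }j\ge j_i .
\end{equation}

As the edge varies and $i$ runs from $0$ to $N-1$, the intervals $[j_i,j_{i+1})$ partition $[0,Nd)$. Use \eqref{tau} on each of them. For $j\ge Nd$, the last edge with $i=N$ gives $\tau_j\le d\Delta$. Summing, we obtain
\begin{align*}
\sum_j\tau_j&\le d\Delta P(m)+\sum_{\text{edges}}r(a'-a)\,\frac{N(N+1)}2\,(h+h')\\
&=d\Delta P(m)+N(N+1)d\cdot\frac I\mu .
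\end{align*}
Now $N\le m$, $(N+1)d\le P(m)$, and $w_m\le mP(m)\gamma+\sum\tau_j$. With $\gamma=-\Delta/\nu$ and \eqref{area}, this yields
\[
\frac{w_m}{mP(m)}\le\Delta\Bigl(-\frac1\nu+\frac dm+\frac1{\nu+1/7}\Bigr)
=\Delta\Bigl(\frac dm-\frac1{\nu(7\nu+1)}\Bigr).
\]
Since $1\le\nu\le d$ and $m\ge9d^3$, the last bracket is at most $\frac1{9d^2}-\frac1{8d^2}=-\frac1{72d^2}$.\qed

\end{document}
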